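\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Risk}{Risk}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PDO}{$\Psi$DO}

\title[The optimal error in sampled inverse problems]{The optimal reconstruction error in sampled inverse problems with noise}
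\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact asymptotics of the smallest worst case mean square error with which a function $f$ in a Sobolev ball can be recovered from noisy samples of $Af$, where $A$ is an elliptic Fourier integral operator associated with a canonical diffeomorphism. No band limit is assumed. Under a generic condition on the support, a single phase space formula gives the error uniformly in the noise level, from the regime where noise dominates to the one where only aliasing matters. A filtered inversion is asymptotically optimal among all methods, linear or not. We apply this to the Radon transform in the plane. We also find the minimax rate and its exact constant for the non-linear problem of travel time tomography.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how accurately a linear inverse problem $Af=g$ can be solved when $g$ is known only through noisy samples
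\begin{equation}\label{data}
\bg_y=Af(y)+\sigma\zeta_y,\qquad y\in Y_h .
\end{equation}
Here $A$ is an elliptic Fourier integral operator (FIO) of order $-m$ associated with a canonical diffeomorphism, $Y_h$ is a grid of step $h$, and $\zeta$ is Gaussian noise, possibly correlated and inhomogeneous. The Radon transform in the plane and the geodesic X-ray transform on a simple surface are operators of this kind.

Stefanov and Tindel \cite{ST} computed the phase space power spectrum of such noise and followed it through a parametrix of $A$. They assume that $Af$ is not undersampled, and they leave aside a question which motivates their analysis: how much of the noise can be removed, and by what method? This question requires a priori information about $f$. We make the standard assumption that $f$ is real and belongs to
\[
\F=\{f\in H^s(\R^n);\ \supp f\subset\bar\Omega,\ \|\langle D\rangle^sf\|_{L^2}\le1\},
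\]
where $s>0$ and $\Omega$ is a bounded domain with smooth boundary. The best possible error is the minimax risk
\[
\Risk(h,\sigma)=\inf_{\hat f}\,\sup_{f\in\F}\,\E\|\hat f(\bg)-f\|_{L^2}^2,
\]
where the infimum is over all measurable functions of the data. The functions in $\F$ are not band limited. There are therefore three competing sources of error: the noise, the loss of resolution caused by filtering, and aliasing.

Our main result, Theorem~\ref{thm_main}, says that, as $h\to0$ and $\sigma^2h^n\to0$,
\begin{equation}\label{intro}
\Risk(h,\sigma)\sim \min_{t\ge t_*}\Big\{h^{2s}t^2+\frac{\sigma^2}{h^{2m}}\int_Z M(t,z)^2\gamma(z)\frac{\mathrm{d} z}{(2\pi)^n}\Big\}.
\end{equation}
A point $z\in Z$ is a class of covectors which the grid cannot tell apart, and $\gamma$ is the power spectrum of the noise. The number $M(t,z)$ is the best constant in an elementary inequality for sequences indexed by $z$. It is the least amplification of the noise compatible with a bias $h^st$. The number $t_*$ measures the error which aliasing causes even without noise. We need a non-resonance condition on $\Omega$, which holds for all but countably many members of any increasing family of domains. For general $A$ we also need $\sigma$ to be bounded below by some power of $h$; for ray transforms $\sigma=0$ is allowed.

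\begin{example}
Let $\Omega$ be the disk of radius $R$, and sample the Radon transform in $Q$ equally spaced directions, with a detector spacing $c/Q$, $c\le\pi R/2$. For $s\ge1$ and exact data, the best worst case $L^2$ error is $(1+o(1))(R/Q)^s$. With noise there is a threshold. Below a critical level $\sigma\sim\mathrm{const}\cdot Q^{-s-1/2}$, the minimum in \eqref{intro} stays at $t_*$, so the optimal filter does not depend on $\sigma$. Above it, the filter gives up resolution to suppress noise. See Theorem~\ref{thm_radon}.
\end{example}

There are three new points. The first is that aliasing is part of the optimization. After sampling, the normal operator is no longer pseudo-differential, since it couples distant points of phase space. The optimal filter depends on the position and on the direction, and it is not supported in the Nyquist box.

The second is that no singular value decomposition is needed, and $\F$ is an ordinary Sobolev ball, unrelated to $A$. When noise dominates, \eqref{intro} reduces to a constant of Pinsker type, which depends on $A$ through one integral over the cosphere bundle. In that regime we only need the normal operator to be an elliptic pseudo-differential operator (\PDO), so overdetermined problems are included; see Theorem~\ref{thm_P}.

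The third is that the method applies to a non-linear problem. In Theorem~\ref{thm_tt} we recover a conformal factor of a simple metric from $N$ noisy travel times. For large $s$, we show that the minimax risk is asymptotic to a constant times $N^{-2s/(2s+n+1)}$, and we compute the constant.

Exact minimax constants go back to Pinsker \cite{Pin}, and to Nussbaum \cite{Nus} for regression with a fixed noise level. For inverse problems they are known on ellipsoids aligned with the singular vectors of $A$; see \cite{JS,CT,HH}. Allard and B\"olcskei \cite{AB} express the constant by a phase space volume for ellipsoids defined by hypoelliptic \PDO s. Aliasing plays no role in those results. DeVore, Nowak, Parhi, Petrova and Siegel \cite{DNPPS} found the order of the risk at all noise levels for $A=\mathrm{Id}$ and Besov classes. As far as we know, the constant in the transition region is new even for $A=\mathrm{Id}$. For orders of accuracy in sampled tomography see \cite{Nat,RF}, for the microlocal description of aliasing see \cite{S}, and for the local law of the noise in filtered back projection see \cite{AKW}. In travel time tomography, Tarikere and Zhou \cite{TZ} proved that a posterior mean converges in $L^2$ at a rate arbitrarily close to $N^{-1/4}$ for smooth conformal factors. The optimal $L^2$ rate found here approaches $N^{-1/2}$.

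Several of our tools are borrowed. Lower bounds by Gaussian priors are due to Pinsker. The decomposition into classes of aliases is classical for translation invariant problems \cite{BDR,KGEW}. The relation between an inequality and an optimal linear method in Lemma~\ref{lem_M} is in the spirit of \cite{Ste,MM}. Section~\ref{sec_tt} combines Le Cam's one-step correction with the interpolation argument of \cite{SU}.

Section~\ref{sec_pre} contains the semiclassical calculus of sampling. In section~\ref{sec_M} we solve the problem in one class of aliases. The main theorem is proved in section~\ref{sec_main}, except for the noise dominated regime, which is treated in section~\ref{sec_P}. Sections~\ref{sec_R} and \ref{sec_tt} deal with the Radon transform and with travel time tomography.

\section{Preliminaries on sampling and noise}\label{sec_pre}
We write $\|\cdot\|$ for $L^2$ norms and operator norms, $\|\cdot\|_r$ for the classical Sobolev norms, and $H_h^r$ for the semiclassical Sobolev spaces. On $\R^n$, $\|f\|_r=\|\langle D\rangle^rf\|$. The real Hilbert space with unit ball $\F$ is denoted by $H$. Functions on the data manifold $Y$ are always supported in compact sets independent of $h$. We refer to \cite{Hor,Z} for the classical and the semiclassical calculus.

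\subsection{Grids and aliases}
\begin{definition}
Let $Y$ be an $n$-dimensional manifold covered by finitely many bounded charts, whose transition maps are locally affine with linear parts in $GL(n,\ZZ)$. A grid is a family of sets $Y_h\subset Y$, with $h\to0$ possibly along a sequence, which in each chart coincide with a lattice $y_h+h\ZZ^n$.
\end{definition}

The measure $\mathrm{d}y$ and the lattice $2\pi\ZZ^n\subset T_y^*Y$ do not depend on the chart. Two covectors $\rho=(y,\eta)$, $\rho'=(y,\eta')$ are \emph{aliases} if $\eta-\eta'\in2\pi\ZZ^n$. Let $Z=T^*Y/2\pi\ZZ^n$ be the space of classes of aliases, with the measure $\mathrm{d}z=\mathrm{d}y\dd\eta$. We regard each $z\in Z$ as a subset of $T^*Y$.

Let $\ell_h^2$ be the space of functions on $Y_h$ with squared norm $h^n\sum|v_y|^2$, and let $Sg=g|_{Y_h}$. By Sobolev embedding and scaling, $S:H_h^r\to\ell^2_h$ is uniformly bounded for $r>n/2$. Its adjoint is $S^*v=h^n\sum v_y\delta_y$. In a chart, the Poisson formula gives
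\begin{equation}\label{poisson}
S^*S=\sum_{k\in\ZZ^n}e_k,\qquad e_k(y)=e^{2\pi ik\cdot(y-y_h)/h}.
\end{equation}
Multiplication by $e_k$ shifts the semiclassical frequency by $2\pi k$, and $Se_k=S$.

\subsection{Quantization}
For $p\in C_0^\infty(T^*Y)$ set $\Op(p)=\sum_j\chi_j\,p(y,hD)\tilde\chi_j$. Here $\{\chi_j\}$ is a fixed locally finite partition of unity, $\chi_j$ and $\tilde\chi_j$ are compactly supported in a chart, and $\tilde\chi_j=1$ near $\supp\chi_j$. The operators $\Op(p)$ are uniformly bounded between any two of the spaces $H_h^r$, and the usual rules for products and adjoints hold modulo $O(h)$ in all these norms. We have $\limsup\|\Op(p)\|\le\sup\|p\|$, also for matrix symbols. The trace norm of $\Op(p)$ is $O(h^{-n})$, and $h^n\tr\Op(p)\to(2\pi)^{-n}\int p$.

If $\mathcal L$ is a classical \PDO\ of order $m$ with principal symbol $l$, and $p$ vanishes near the zero section, then $h^m\mathcal L\Op(p)=\Op(lp)+O(h)$. Let $0\le\psi_\delta\le1$ be a smooth cutoff to $|\eta|\le\delta$, equal to $1$ near $\eta=0$, and set $l_\delta=(1-\psi_\delta)l$. If $m>0$, then for every $p$,
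\begin{equation}\label{low}
\limsup_{h\to0}\|h^m\mathcal L\Op(p)-\Op(l_\delta p)\|\le C_p\,\delta^m .
\end{equation}
Indeed, $h^j\|\Op(\psi_\delta p)\|_{L^2\to H^j}\le C\delta^j+o(1)$ for integers $j\ge0$, and hence for $j=m$ by interpolation.

\begin{lemma}\label{lem_S}
Let $p,q,r\in C_0^\infty(T^*Y)$.

(a) If $\supp p\cup\supp q$ contains no two distinct aliases, then $\Op(p)S^*S\Op(q)=\Op(pq)+O(h)$.

(b) $h^n\tr(S\Op(q)S^*)\to(2\pi)^{-n}\int q$. If $\sum_{\rho\in z}q(\rho)=1$ for all $z$ over a point $y\in Y_h$, then $(S\Op(q)S^*v)_y=v_y$.

(c) Define $\mathcal B_z$ on $\ell^2(z)$ by $(\mathcal B_zv)_\rho=p(\rho)\sum_{\rho'\in z}q(\rho')v_{\rho'}-r(\rho)v_\rho$. Then
\[
\limsup_{h\to0}\|\Op(p)S^*S\Op(q)-\Op(r)\|\le\sup_{z\in Z}\|\mathcal B_z\|.
\]
\end{lemma}

\begin{proof}
In (a), only $k=0$ in \eqref{poisson} contributes. Part (b) holds because, in a chart, the entry $(y,y-hk)$ of the matrix of $Sq(y,hD)S^*$ is $(2\pi)^{-n}\int e^{ik\cdot\eta}q(y,\eta)\dd\eta$.

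Let $T$ be the operator in (c). Take smooth real $\theta_j$ supported in charts, with $\sum\theta_j^2\le1$ and with equality near the base supports of the symbols. Take $0\le\tilde\theta_j\le1$ supported in the same charts and equal to $1$ on $\supp\theta_j$. Since $S^*S$ commutes with multiplications, $T=\sum\theta_jT_j\theta_j+O(h)$, where $T_j$ is built from $\tilde\theta_jp$, $\tilde\theta_jq$, $\tilde\theta_j^2r$. Thus $\|T\|\le\max\|T_j\|+O(h)$, and we may assume $Y=\R^n$.

Choose a real $\psi\in C_0^\infty(\R^n)$ with $\sum_k\psi(\eta+2\pi k)^2=1$. Then $Jg=(\psi(hD)e_{-k}g)_{k\in\ZZ^n}$ is an isometry. Consider the matrix symbol
\[
\mathcal B_{jk}(y,\eta)=p(y,\eta+2\pi j)q(y,\eta+2\pi k)-\delta_{jk}r(y,\eta+2\pi j),
\]
cut off outside a neighborhood of $\supp\psi$. It has finitely many non-zero entries and norm at most $\sup\|\mathcal B_z\|$. Modulo $O(h)$,
\[
J^*\Op(\mathcal B)J=\sum_{j,k}\Op(p)e_j\psi(hD)^2e_{-k}\Op(q)-\sum_j\Op(r)e_j\psi(hD)^2e_{-j}.
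\]
Since $e_j\psi(hD)^2e_{-k}=\psi(hD-2\pi j)^2e_{j-k}$, the right-hand side is $T$. This proves (c).
\end{proof}

\subsection{The noise}
We use the Gaussian case of the correlated noise of \cite{ST}.

\begin{hypothesis}\label{hyp_noise}
The vector $(\zeta_y)_{y\in Y_h}$ is real, centered and Gaussian, with covariance matrix $\Sigma$, and $C^{-1}\le\Sigma\le C$. Values at a distance greater than $Ch$ are uncorrelated. In each chart, $\E(\zeta_y\zeta_{y+hk})=\beta(y,k)+o(1)$ locally uniformly, where $\beta$ is smooth in $y$ and
\[
\gamma(y,\eta):=\sum_k\beta(y,k)e^{ik\cdot\eta}>0 .
\]
\end{hypothesis}

The power spectrum $\gamma$ is a smooth function on $Z$, equal to $1$ for white noise. Since $\sum_k\beta(y,k)g(y+hk)=\gamma(y,hD)g(y)$, we have, in operator norm,
\begin{equation}\label{Sigma}
\Sigma^{\pm1}S\Op(p)=S\Op(\gamma^{\pm1}p)+o(1).
\end{equation}

\section{Aliasing and amplification of the noise}\label{sec_M}
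\subsection{The operator}
\begin{hypothesis}\label{hyp_A}
Let $X\supset\bar\Omega$ be open. The operator $A$ is a classical FIO of order $-m<0$, with a real Schwartz kernel compactly supported in $Y\times X$. It is associated with the graph of an injective homogeneous canonical transformation $\kappa:T^*X\setminus0\to T^*Y\setminus0$. It is elliptic over $\bar\Omega$ and injective on distributions supported in $\bar\Omega$. Finally, $s+m>n/2$.
\end{hypothesis}

The last condition makes the samples well defined. Let $a^2$, $a\ge0$, be the principal symbol of $A^*A$. We use $\kappa$ to view functions of $(x,\xi)$, such as $a$ and $|\xi|$, as functions of $\rho\in T^*Y$. Set
\[
\Gamma=\kappa(\Omega\times(\R^n\setminus0)),\qquad\bar\Gamma=\kappa(\bar\Omega\times(\R^n\setminus0)),
\]
and let $U$ be the projection of the open cone $\Gamma$ to $Y$. Near $\bar\Gamma$ we have $|\xi|\asymp|\eta|$ and $a\asymp|\eta|^{-m}$.

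For a real $\phi\in C_0^\infty(X)$ supported where $A$ is elliptic, let $B_\phi=\phi QA^*$, where $Q$ is a parametrix of $A^*A$ near $\supp\phi$. Then $B_\phi A-\phi$ is smoothing. By Egorov's theorem, for a classical \PDO\ $P$ the following are \PDO s, with principal symbols
\begin{equation}\label{egorov}
\sigma_p(AB_\phi)=\phi,\quad\sigma_p(B_\phi^*PB_\phi)=\phi^2a^{-2}\sigma_p(P),\quad\sigma_p(APA^*)=a^2\sigma_p(P).
\end{equation}
They are extended by zero outside the range of $\kappa$. The last formula also holds in the semiclassical sense when $P$ has a compactly supported symbol vanishing near the zero section; see \cite[Theorem~2.1 and the proof of Theorem~4.3]{ST}.

\subsection{One class of aliases}
Fix $z\in Z$. For real sequences $v=(v_\rho)_{\rho\in z\cap\Gamma}$ set
\[
|v|^2=\sum v_\rho^2,\qquad|v|_s^2=\sum w_\rho v_\rho^2,\qquad a\cdot v=\sum a(\rho)v_\rho,\qquad w_\rho:=|\xi(\rho)|^{2s}.
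\]
One should think of $v$ as the amplitudes of wave packets in $f$. The grid records only their combination $a\cdot v$. The space $\{|v|_s<\infty\}$ is compactly embedded in $\ell^2$, and $a\cdot v$ is a bounded functional on it because $s+m>n/2$.

\begin{definition}\label{def_M}
Let $t_0(z)=\sup\{|v|;\ |v|_s\le1,\ a\cdot v=0\}$ and $t_*=\sup_zt_0(z)$. For $t\ge0$, let $M(t,z)$ be the least $M\ge0$ such that
\begin{equation}\label{ineq}
|v|\le t|v|_s+M|a\cdot v|\quad\text{for all }v,
\end{equation}
and $M(t,z)=\infty$ if there is none. Set
\[
V(t)=(2\pi)^{-n}\int_ZM(t,z)^2\gamma(z)\dd z,\qquad\Lambda(\tau)=\min_{t\ge t_*}\{t^2+\tau^2V(t)\}.
\]
Define $\bar t_0$, $\bar t_*$, $\bar M$ in the same way with $\bar\Gamma$ in place of $\Gamma$. We call $\Omega$ non-resonant if $\bar t_*=t_*$.
\end{definition}

Since $\bar\Gamma\setminus\Gamma$ has measure zero, $\bar M=M$ for almost every $z$. If $\bar\Omega_r\subset\Omega_{r'}$ for $r<r'$, then $t_*(\Omega_r)\le\bar t_*(\Omega_r)\le t_*(\Omega_{r'})$. So $\Omega_r$ can be resonant only at the countably many jumps of a monotone function.

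\begin{lemma}\label{lem_M}
(a) $0<t_*\le\bar t_*<\infty$.

(b) Let $\rho_1\in z\cap\Gamma$ minimize $|\xi|$. If $t\ge t_0(z)$, then $M(t,z)\le1/a(\rho_1)$. If $t|\xi(\rho_1)|^s\ge1$, then $M(t,z)=0$. The function $V$ is finite, convex, non-increasing and continuous on $[t_*,\infty)$, and $V=\infty$ on $[0,t_*)$.

(c) If $t>t_0(z)$, there is a sequence $b$ with $|b|=M(t,z)$ such that
\begin{equation}\label{b}
|v-(a\cdot v)b|\le t|v|_s\quad\text{for all }v.
\end{equation}
The same holds for $\bar\Gamma$, $\bar t_0$, $\bar M$.

(d) For $t\ge0$ and $\lambda>0$, with the supremum taken over finitely supported sequences,
\[
\sup_c\Big\{\frac{|c|^2}{1+(a\cdot c)^2/\lambda}-t^2|c|_s^2\Big\}=\lambda M(t,z)^2 .
\]
\end{lemma}

\begin{proof}
(a) Each class over a point of $U$ meets $\Gamma$ in an infinite set, so $t_*>0$. For a small fixed $c>0$, at most one $\rho_0\in z\cap\bar\Gamma$ has $|\xi|<c$. There $a$ is bounded below, so $a\cdot v=0$ implies $|v_{\rho_0}|\le C|v|_s$. Hence $\bar t_*<\infty$.

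(b) Let $v^0=(a/w)/\sum(a^2/w)$. Then $v-(a\cdot v)v^0$ is the $|\cdot|_s$-orthogonal projection of $v$ to $\{a\cdot v=0\}$. Therefore \eqref{ineq} holds for $t\ge t_0(z)$ with $M=|v^0|$, and $|v^0|^2\le(w_{\rho_1}\sum a^2/w)^{-1}\le a(\rho_1)^{-2}$. The second claim is clear. Thus, for $t\ge t_*$, $M$ is bounded and compactly supported in $z$. For $t\ge t_0(z)$,
\begin{equation}\label{supM}
M(t,z)=\sup_{a\cdot v\ne0}\frac{(|v|-t|v|_s)_+}{|a\cdot v|},
\end{equation}
which is convex, non-increasing and continuous in $t$.

If $t<t_0(z)$, there is a finitely supported $v$ with $a\cdot v=0$ and $|v|>t|v|_s$. Move it to nearby classes, keeping the products $a(\rho)v_\rho$ fixed. Both relations persist, so $M(t,\cdot)=\infty$ on an open set.

(c) We may assume $M=M(t,z)>0$. Take a maximizing sequence in \eqref{supM} with $|v|_s=1$, and let $\theta$ be a weak limit. Then $|\theta|_s\le1$ and $|\theta|=t+M|a\cdot\theta|$. Since $t>t_0(z)$, we have $a\cdot\theta\ne0$, and we may take $a\cdot\theta>0$. By \eqref{ineq}, $|\theta|_s=1$ and $\theta$ gives equality there. The first variation at $\theta$ yields
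\begin{equation}\label{var}
(\theta,v)/|\theta|=t(\theta,v)_s+M\,a\cdot v\quad\text{for all }v .
\end{equation}
Set $b=M\theta/|\theta|$ and $Ev=v-(a\cdot v)b$. Then $E\theta=t\theta/|\theta|$, and \eqref{var} gives $(E\theta,Ev)=t^2(\theta,v)_s$. So the quadratic form $t^2|v|_s^2-|Ev|^2$ does not change when a multiple of $\theta$ is added to $v$. On the complementary hyperplane $a\cdot v=0$ it equals $t^2|v|_s^2-|v|^2\ge0$. This proves \eqref{b}.

(d) If $t<t_0(z)$, both sides are infinite. Otherwise, sequences with $a\cdot c=0$ contribute at most $0$. If $a\cdot v\ne0$, the supremum over the line $\R v$ is $\lambda(|v|-t|v|_s)_+^2/(a\cdot v)^2$. Now use \eqref{supM}.
\end{proof}

\section{The optimal error at every noise level}\label{sec_main}
\begin{theorem}\label{thm_main}
Assume Hypotheses~\ref{hyp_noise} and \ref{hyp_A}, and let $\Omega$ be non-resonant. Fix any $N_0>0$. As $h\to0$ and $\sigma^2h^n\to0$ with $\sigma\ge h^{N_0}$,
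\begin{equation}\label{main}
\Risk(h,\sigma)=(1+o(1))\,h^{2s}\Lambda\big(\sigma h^{-s-m}\big).
\end{equation}
If $\supp Af\subset\bar U$ for all $f\in\F$, the condition $\sigma\ge h^{N_0}$ can be replaced by $\sigma\ge0$.

If $\sigma h^{-s-m}$ has a finite limit, then for each $\delta>0$ there are a left inverse $B$ of $A$ on $H$ and a filter $u\in C_0^\infty(T^*Y)$, both independent of $h$, such that
\begin{equation}\label{est}
\hat f=B\Op(u)S^*\bg
\end{equation}
has worst case mean square error at most $(1+\delta)\Risk(h,\sigma)$ for small $h$.
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume $\sigma h^{-s-m}\to\tau\in[0,\infty]$. The function $\Lambda$ is continuous and positive on $[0,\infty)$. Steps 1--3 prove the upper bound for $\tau<\infty$, and Steps 4--5 prove the lower bound. The case $\tau=\infty$ is Step 6.

\smallskip\noindent\textit{Step 1: The filter.}
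Fix $t>t'>\bar t_*$. By a \emph{cutoff} we mean $\phi\in C_0^\infty(X;[0,1])$, equal to $1$ near $\bar\Omega$ and supported in a fixed compact set over which $A$ is elliptic. ``For tight $\phi$'' means for all cutoffs supported in a small enough neighborhood of $\bar\Omega$. Put
\[
l=\phi/a,\qquad d=\phi\,a|\xi|^{-s},
\]
extended by zero to $T^*Y\setminus0$. Let $Z'\subset Z$ consist of the classes containing no zero covector. For $z\in Z'$ and a real $u$ with finite support in $z$, define
\begin{equation}\label{Bz}
(\mathcal B_zv)_\rho=l(\rho)\Big(u(\rho)\sum_{\rho'\in z}d(\rho')v_{\rho'}-d(\rho)v_\rho\Big),\qquad v\in\ell^2(z).
\end{equation}
Let $Y_0$ be the projection to $Y$ of the support of the kernel of $A$. Fix $\chi_0\in C_0^\infty(Y)$ equal to $1$ near $Y_0$. We call a real $u\in C_0^\infty(T^*Y)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $u(y,\eta)=\chi_0(y)$ for $\eta$ near $0$, and $u=0$ for $\eta$ near $2\pi\ZZ^n\setminus0$;
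\item[(ii)] $\sup_{z\in Z'}\|\mathcal B_z\|\le t$ for tight $\phi$.
\end{itemize}
We claim that
\begin{equation}\label{claim}
\inf_{u\text{ admissible}}(2\pi)^{-n}\int_{\bar\Gamma}\gamma\,u^2a^{-2}\dd y\dd\eta\le V(t').
\end{equation}

We first obtain (ii) near a given $z_0\in Z'$. Take $b$ from Lemma~\ref{lem_M}(c) for $\bar\Gamma$ and $t'$. If $u=ab$ and $\phi$ is replaced by $\mathbf 1_{\bar\Omega}$, then \eqref{b} says that $\|\mathcal B_{z_0}\|\le t'$. Truncate $b$ to finitely many entries so that the norm stays below $t$, and extend $u$ as a constant near each $\rho\in z_0$. The rows and columns of $\mathcal B_z$ with large $|\eta|$ have small norm, uniformly in $\phi$ and in $z$ near $z_0$. Among the finitely many other aliases, those outside $\bar\Gamma$ at $z_0$ have $\phi=0$ for $z$ near $z_0$ and tight $\phi$. The remaining block is a matrix continuous in $z$, multiplied on both sides by the contraction $\phi$. So (ii) holds near $z_0$.

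Next, let $z_0$ contain $(y_0,0)$. For $z$ near $z_0$, let $u=1$ at the alias $\rho_0$ close to $(y_0,0)$, and $u=0$ at the others. Then
\[
\|\mathcal B_z\|^2\le\max_{\rho\ne\rho_0}\big(\phi^4|\xi|^{-2s}\big)(\rho)+l(\rho_0)^2\sum_{\rho\ne\rho_0}d(\rho)^2 .
\]
The last term tends to zero as $z\to z_0$, because $m>0$. To control the first one, let $\rho=(y_0,\eta)\in z_0\cap\bar\Gamma$. Then $\rho'=(y_0,\delta\eta)$ and $\rho''=(y_0,(1+\delta)\eta)$ are aliases in $\bar\Gamma$. Test the definition of $\bar t_0$ on the sequence with values $-a(\rho'')/a(\rho')$ at $\rho'$ and $1$ at $\rho''$, and let $\delta\to0$. This gives $|\xi(\rho)|^{-s}\le\bar t_*<t$. So (ii) holds near such $z_0$ as well.

Cover the part of $Z$ over $\supp\chi_0$ by finitely many of these neighborhoods, those of the first kind having closures in $Z'$. Glue the local filters by a partition of unity on $Z$, and multiply by $\chi_0$. The operator $\mathcal B_z$ is affine in $u$ and vanishes over $Y\setminus Y_0$, so the result is admissible.

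For an admissible $u$ set $n_u(z)=\sum_{z\cap\bar\Gamma}u^2/a^2$. This function is bounded and upper semicontinuous on $Z'$, and it is convex in $u$. Given $z_0\in Z'$, we can choose the partition so that the element carrying the filter built at $z_0$ equals $1$ there. Thus $\inf_un_u\le\bar M(t',\cdot)^2$ on $Z'$. By semicontinuity and the Lindel\"of property, countably many filters $u_1,u_2,\dots$ have the same pointwise infimum. Gluing $u_1,\dots,u_j$ by a smooth partition of unity on $Z$ preserves admissibility. Choose partitions approximating in measure the sets where $n_{u_i}$ is smallest. They show that $\inf_u\int\gamma n_u\le\int\gamma\min_{i\le j}n_{u_i}$. Letting $j\to\infty$ proves \eqref{claim}.

\smallskip\noindent\textit{Step 2: The bias.}
Fix an admissible $u$ and a tight $\phi$. For $f$ supported in $\bar\Omega$ we have $B_\phi Af=f+\mathcal Kf$ with $\mathcal K$ smoothing. Injectivity and compactness give $\|f\|_{-1}\le C\|Af\|_{m-1}$ for such $f$. Hence $Af\mapsto\mathcal Kf$ extends to a bounded map $\mathcal K':H^{m-1}\to L^2$, and $B=B_\phi-\mathcal K'$ is an exact left inverse. Let $\mathcal L$ be a classical \PDO\ with principal symbol $l$. By \eqref{egorov}, $\|Bg\|^2=\|\mathcal Lg\|^2+O(\|g\|_m\|g\|_{m-1})$. Since $m>0$, it follows that
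\begin{equation}\label{BL}
\|h^mBg\|^2=\|h^m\mathcal Lg\|^2+o(1)\|g\|^2_{H_h^m}.
\end{equation}

The bias of \eqref{est} is $BEAf$, where $E=\Op(u)S^*S-1$. For $r>n/2$, $r\ge m$, and $g$ supported in $Y_0$,
\begin{equation}\label{SF}
\|BEg\|\le C\|Eg\|_m\le Ch^{r-m}\|g\|_r .
\end{equation}
Indeed, $Eg=\sum_j\chi_j\big(u(y,hD)\sum_ke_k-\chi_0\big)\tilde\chi_jg$. The operator applied here to $\tilde\chi_jg$ is uniformly bounded from $H_h^r(\R^n)$ to $H_h^m$. By (i), it annihilates the frequencies below $c/h$. The rest of $\tilde\chi_jg$ has $H_h^r$ norm at most $Ch^r\|g\|_r$.

For $f\in\F$ write $Af=Fv$, where $F=A\phi\langle D\rangle^{-s}$ and $\|v\|\le1$. Take a smooth partition of unity $\pi_0+\pi_1+\pi_2=1$ in $\xi$, with supports in $|\xi|\le2\delta$, $\delta\le|\xi|\le2/\delta$, and $|\xi|\ge1/\delta$, respectively. Apply \eqref{SF} with $r=s+m+1$, and with $r=s+m-\vartheta$ for a small $\vartheta>0$. We get
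\[
\|BEF\pi_0(hD)\|\le Ch^s(\delta+h),\qquad\|BEF\pi_2(hD)\|\le Ch^s\delta^\vartheta ,
\]
with $C$ independent of $\delta$. The operator $F_1=h^{-s-m}F\pi_1(hD)$ satisfies $F_1F_1^*=\Op(\pi_1d)\Op(\pi_1d)^*+O(h)$ as a map $H_h^{-r}\to H_h^r$, by Egorov's theorem. Also, $h^mBE:H_h^r\to L^2$ is uniformly bounded. Using $\|T\|^2=\|TT^*\|$, and then \eqref{BL}, we obtain
\[
h^{-s}\|BEF\pi_1(hD)\|=\|h^m\mathcal LE\Op(\pi_1d)\|+o(1).
\]
By \eqref{low}, the last operator differs from
\[
\Op(l_{\delta'}u)S^*S\Op(\pi_1d)-\Op(l_{\delta'}\pi_1d)
\]
by at most $C_\delta\delta'^m+o(1)$ in norm. The matrix which Lemma~\ref{lem_S}(c) assigns to this operator is continuous in $z$. On $Z'$ it is \eqref{Bz}, multiplied by the contractions $1-\psi_{\delta'}$ on the left and $\pi_1$ on the right. By (ii), its norm is at most $t$. Letting $h$, $\delta'$, $\delta$ tend to zero, in this order, we get
\begin{equation}\label{bias}
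\limsup_{h\to0}\,h^{-s}\sup_{f\in\F}\|\E\hat f-f\|\le t .
\end{equation}

\smallskip\noindent\textit{Step 3: The variance.}
With $K=B\Op(u)S^*$, the variance of $\hat f$ is $\sigma^2h^n\tr(\Sigma K^*K)$. By \eqref{BL} and \eqref{low},
\[
h^{2m}K^*K=S\Op(l_\delta^2u^2)S^*+O(\delta^m)+o(1)
\]
in norm. Since $\dim\ell_h^2=O(h^{-n})$, relation \eqref{Sigma} and Lemma~\ref{lem_S}(b) give
\[
h^{-2s}\,\E\|\hat f-\E\hat f\|^2\longrightarrow\tau^2(2\pi)^{-n}\int\gamma\,l^2u^2\dd y\dd\eta .
\]
As $\supp\phi$ shrinks to $\bar\Omega$, the integral tends to the one in \eqref{claim}. With \eqref{bias}, this yields $\limsup h^{-2s}\Risk\le t^2+\tau^2V(t')$ whenever $t>t'>\bar t_*$. Since $\bar t_*=t_*$, the infimum of the right-hand side is $\Lambda(\tau)$.

\smallskip\noindent\textit{Step 4: The lower bound for $0<\tau<\infty$.}
Divide $Y$, up to a null set, into finitely many disjoint open subsets $Y^j$ of charts. Identify $Z$, up to a null set, with $Z_0=\bigcup Y^j\times(-\pi,\pi)^n\subset T^*Y$. Consider finite families of real $c_k\in C_0^\infty(Z_0)$ such that $(y,\eta+2\pi k)\in\Gamma$ on $\supp c_k$. At each $z$, $c=(c_k)$ is a sequence as in section~\ref{sec_M}. Set $a_k(y,\eta)=a(y,\eta+2\pi k)$ and
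\begin{equation}\label{T}
T=h^mB_\phi\sum_ke_k\Op(a_kc_k).
\end{equation}
Now $\phi$ belongs to $C_0^\infty(\Omega)$ and equals $1$ near the shifted supports of the $c_k$, so $T$ maps to functions supported in $\Omega$. The terms of the sum have disjoint microsupports, away from the zero section. By \eqref{egorov} and $Se_k=S$, modulo $O(h)$,
\begin{equation}\label{TT}
T^*T=\Op(|c|^2),\quad h^{2s}T^*\langle D\rangle^{2s}T=\Op(|c|_s^2),\quad h^{-m}SAT=S\Op(a\cdot c).
\end{equation}
Apply Lemma~\ref{lem_low} below with $\hbar=h$, $\bA=\Sigma^{-1/2}SA$ and $\eps^2=\sigma^2h^n$. By \eqref{Sigma} and Lemma~\ref{lem_S}(a), we can take $p_2=(a\cdot c)^2/(\tau^2\gamma)$. Therefore
\[
\liminf\frac{\Risk}{h^{2s}}\ge\inf_{t\ge0}\sup_c\Big\{t^2+\int_{Z_0}\Big(\frac{|c|^2}{1+(a\cdot c)^2/(\tau^2\gamma)}-t^2|c|_s^2\Big)\frac{\mathrm{d}z}{(2\pi)^n}\Big\}.
\]
By Lemma~\ref{lem_M}(d), the pointwise supremum of the integrand is $\tau^2\gamma M(t,z)^2$. To compute it, countably many constant sequences suffice, each restricted to a compact subset of the open set where it is allowed. The maximum over finitely many of them, including zero, is attained by a step function $c(z)$, which is a bounded a.e.\ limit of smooth families. By monotone convergence, the supremum over $c$ equals $t^2+\tau^2V(t)$. Since $V=\infty$ below $t_*$, the lower bound is $\Lambda(\tau)$.

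\smallskip\noindent\textit{Step 5: The lower bound for $\tau=0$.}
Let $t<t_*$. We construct $f\in\F$ with $\|f\|\ge th^s$ and negligible samples. By the proof of Lemma~\ref{lem_M}(b), there is a family $c$ as in Step 4 with $a\cdot c\equiv0$ and with $|c|>t|c|_s$ somewhere. Then $h^{-m}SAT=O(h)$. By \eqref{TT} and Weyl's law, for some $c_1>0$,
\begin{equation}\label{pos}
\|Tv\|^2-t^2h^{2s}\|Tv\|_s^2\ge c_1\|v\|^2
\end{equation}
on a subspace of dimension at least $c_1h^{-n}$.

The set $\partial U$ has measure zero. Indeed, let $\varkappa$ be the base component of $\kappa$. A point of $\partial U$ is the image of a point of $\partial\Omega\times S^{n-1}$. It is a critical value of the restriction of $\varkappa$ to that manifold, since otherwise, by the implicit function theorem, it would also be attained over $\Omega$. Sard's theorem applies. Consequently there is a compact $U_0\subset U$ such that $\bar U\setminus U_0$ contains fewer than $c_1h^{-n}$ grid points for small $h$.

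Every class over $U$ meets $\Gamma$. By a partition of unity, there is $q\in C_0^\infty(\Gamma)$ with $\sum_{\rho\in z}q(\rho)=1$ for all $z$ over $U_0$. Let $S_0$ be sampling on $Y_h\cap U_0$, and set $J=h^mB_{\phi'}\Op(q)S_0^*$, where $\phi'\in C_0^\infty(\Omega)$ equals $1$ near $\supp q$. By Lemma~\ref{lem_S}(b), $h^{-m}S_0AJ=1+O(h)$. Define
\[
T'=T-J(S_0AJ)^{-1}S_0AT .
\]
Then $S_0AT'=0$. The operator $J$ is uniformly bounded for the norm $\|f\|+h^s\|f\|_s$, so $T'-T=O(h)$ for that norm. Thus \eqref{pos} holds for $T'$ with $c_1/2$. By counting dimensions, our subspace contains a unit vector $v$ for which $AT'v$ vanishes at all grid points of $\bar U$.

Outside $\bar U$ we have $AT'v=O(h^\infty)$. This is because $AB_\phi$ and $AB_{\phi'}$ are pseudolocal, and they are applied to functions which are supported in a fixed compact subset of $U$ and are $O(h^j)$ in $H^{-j}$ for every $j$. Either the real or the imaginary part of $T'v$ makes the left side of \eqref{pos} at least $c_1/4$. Normalizing it, we get $f\in\F$ with $\|f\|\ge th^s$ and $SAf=O(h^\infty)$. Under the support assumption of the theorem, $SAf=0$.

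In either case, the total variation distance between the laws of the data for $f$ and $-f$ tends to zero. Since $\|\hat f-f\|^2+\|\hat f+f\|^2\ge2\|f\|^2$, we get $\Risk\ge(1-o(1))t^2h^{2s}$. Let $t\to t_*$, and recall that $\Lambda(0)=t_*^2$.

\smallskip\noindent\textit{Step 6: The case $\tau=\infty$.}
Theorem~\ref{thm_P} below gives
\[
\Risk(h,\sigma)\sim Ph^{2s}(\sigma h^{-s-m})^{\mu},\qquad\mu=4s/(2s+2m+n),
\]
with a constant $P>0$. It remains to show that $\Lambda(\tau_j)\sim P\tau_j^\mu$ whenever $\tau_j\to\infty$. Put $\sigma_j=\tau_jh_j^{s+m}$. By Steps 1--4, we can choose $h_j\to0$ so fast that \eqref{main} holds along $(h_j,\sigma_j)$ and $\sigma_j^2h_j^n\to0$. Comparing the two asymptotics along this sequence completes the proof.
\end{proof}

We now prove the lemma used in Step 4, in a form which will serve twice. Consider data
\begin{equation}\label{abs}
\bA f+\eps\,\zeta^0,
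\end{equation}
where $\bA$ is a bounded linear map from $H$ to a finite dimensional Euclidean space, and $\zeta^0$ is a standard Gaussian vector there. All of these depend on a parameter $\hbar\to0$, which is also the one used in $\Op$. Let $\F^\flat=\{f\in\F;\ \|f\|\le\hbar^{s-1}\}$, and let $\Risk^\flat$ be the minimax risk over $\F^\flat$.

\begin{lemma}\label{lem_low}
Let $\mathcal T$ be a set of triples $(p_0,p_1,p_2)$ of non-negative $C_0^\infty$ symbols on $T^*Y$ or on $T^*\R^n$, containing $(0,0,0)$. Assume that for each triple there are operators $T$ from $L^2$ to the complexification of $H$ with
\begin{gather*}
T^*T=\Op(p_0)+o(1),\qquad\hbar^{2s}T^*\langle D\rangle^{2s}T=\Op(p_1)+o(1),\\
\hbar^{2s+n}\eps^{-2}(\bA T)^*\bA T\le\operatorname{Re}\Op(p_2)+o(1).
\end{gather*}
Then
\[
\liminf\hbar^{-2s}\Risk^\flat\ge\inf_{t\ge0}\sup_{\mathcal T}\Big\{t^2+(2\pi)^{-n}\int\Big(\frac{p_0}{1+p_2}-t^2p_1\Big)\Big\}.
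\]
\end{lemma}

\begin{proof}
For a non-negative trace class operator $\mathcal C$ on the complexification of $H$, set
\[
\Phi(\mathcal C)=\inf_K\big(\|(1-K\bA)\mathcal C^{1/2}\|_{\rm HS}^2+\eps^2\|K\|_{\rm HS}^2\big),
\]
where $K$ is linear and both operators are regarded as maps into $L^2$. As an infimum of affine functions, $\Phi$ is concave. It is invariant under complex conjugation. If $\mathcal C$ is real, $\Phi(\mathcal C)$ is the Bayes risk for the centered Gaussian prior with covariance $\mathcal C$, because the posterior mean is linear.

Given a triple, let $\chi\in C_0^\infty$ equal $1$ on the three supports, and let $T_1=\hbar^{s+n/2}T\Op(\chi)$. Put $\mathcal C=T_1T_1^\dagger$, with the adjoint taken in $H$. Minimizing over $K$ gives
\[
\Phi(\mathcal C)=\tr\big[T_1^*T_1\big(1+\eps^{-2}(\bA T_1)^*\bA T_1\big)^{-1}\big].
\]
The inverse here is at least $1-\operatorname{Re}\Op(p_2/(1+p_2))-o(1)$, and $\Op(\chi)$ has trace norm $O(\hbar^{-n})$. Hence
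\begin{equation}\label{cov}
\|\mathcal C\|=O(\hbar^n),\qquad\tr\mathcal C\to\alpha,\qquad\liminf\hbar^{-2s}\Phi(\mathcal C)\ge\beta,
\end{equation}
where $(\alpha,\beta)=(2\pi)^{-n}\big(\int p_1,\int p_0/(1+p_2)\big)$. By concavity, every point $(\alpha,\beta)$ of the convex hull of these pairs admits covariances satisfying \eqref{cov}. Replacing $\mathcal C$ by $(\mathcal C+\bar{\mathcal C})/2$, we may take them real.

Let $\alpha<1$, and draw $f$ from the corresponding prior. Then $\E\|f\|_s^2\to\alpha$ and $\E\|f\|^2=O(\hbar^{2s})$. By Gaussian concentration and the bound on $\|\mathcal C\|$, we have $\mathbb P(f\notin\F^\flat)=O(\hbar^\infty)$. An estimator can be projected to the closed convex set $\F^\flat$ without increasing its error there. The event $f\notin\F^\flat$ then contributes $O(\hbar^\infty)$ to its Bayes risk. So $\liminf\hbar^{-2s}\Risk^\flat\ge\beta$.

Let $\varphi(x)$ be the supremum of $\beta$ over the points of the convex hull with $\alpha\le x$. It is non-negative, non-decreasing and concave, and we have proved the lower bound $\varphi(1-)$. We may assume this to be finite. Then $\varphi$ is continuous at $1$ and has a supporting line there, of some slope $t^2$. Thus $\varphi(1)\ge t^2+\beta-t^2\alpha$ for all pairs $(\alpha,\beta)$, which is the claim.
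\end{proof}

\begin{remark}\label{rem_main}
(a) The estimator \eqref{est} is linear. Its error is therefore the same for every centered noise with covariance $\Sigma$, Gaussian or not.

(b) By \eqref{var}, where $M>0$ the filter $u=ab$ approximated in Step 1 is
\[
u(\rho)=\frac{M(t,z)^2a(\rho)^2}{1-|\xi(\rho)|^{2s}/\lambda},\qquad\rho\in z\cap\Gamma,\quad\lambda=\frac1{t|\theta|}.
\]
It is non-zero at every alias in $\Gamma$, and negative at the high ones.

(c) If $\Omega$ is resonant, the lower bound is unchanged. The upper bound holds with the minimum in $\Lambda$ restricted to $t\ge\bar t_*$.

(d) The theorem also holds for regression, that is, for $A=\mathrm{Id}$ near $\bar\Omega$ and $m=0$. Take $B=\mathcal L=\phi$, so that \eqref{low} and \eqref{BL} are not needed. The only other use of $m>0$ was for the filter near the zero section. There $v'=v-(a\cdot v)\delta_{\rho_0}$ satisfies $a\cdot v'=0$ and $|v'|_s\le(1+C|\xi(\rho_0)|^s)|v|_s$, which gives (ii).
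\end{remark}

\section{The noise dominated regime}\label{sec_P}
In this section $m\ge0$, and we write $n_m=n+2m$. For a positive function $\iota(x,\xi)$, homogeneous of degree $-2m$ in $\xi$, define
\begin{equation}\label{P}
\begin{split}
\Theta(\iota)&=(2\pi)^{-n}\int_{\Omega\times S^{n-1}}\frac{\mathrm{d}x\dd\xi}{\iota(x,\xi)},\\
P(\iota)&=\frac{n_m+2s}{n_m}\Big(\frac{s\,\Theta(\iota)}{(n_m+s)(n_m+2s)}\Big)^{2s/(2s+n_m)}.
\end{split}
\end{equation}
A computation in polar coordinates shows that
\begin{equation}\label{Pmin}
P(\iota)=\min_{t>0}\Big\{t^2+(2\pi)^{-n}\int_{T^*\Omega}\frac{(1-t|\xi|^s)_+^2}{\iota(x,\xi)}\dd x\dd\xi\Big\},
\end{equation}
and that the minimum is attained at $t^2=n_mP(\iota)/(n_m+2s)$.

We now allow $Y$ to have any dimension $n'$, with the definitions of section~\ref{sec_pre} unchanged otherwise. Set $\gamma_0(y)=\gamma(y,0)$.

\begin{theorem}\label{thm_P}
Assume Hypothesis~\ref{hyp_noise}. Let $A$ have a real, compactly supported kernel, be injective on distributions supported in $\bar\Omega$, and be bounded from $H$ to $H^{s+m}$, where $s+m>n'/2$. Assume that $\N=A^*\gamma_0^{-1}A$ is a classical \PDO\ of order $-2m$ whose principal symbol $\iota$ is positive over $\bar\Omega$. Define $\hbar$ by $\sigma^2h^{n'}=\hbar^{2s+n_m}$. If $\hbar\to0$ and $h/\hbar\to0$, then
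\[
\Risk(h,\sigma)=(1+o(1))P(\iota)\,\hbar^{2s}.
\]
\end{theorem}

We deduce this from a statement which tolerates perturbations of the operator.

\begin{proposition}\label{pr_P}
Let $\N\ge0$ be a real classical \PDO\ of order $-2m$ with a compactly supported kernel and with principal symbol $\iota>0$ over $\bar\Omega$. Assume $(\N f,f)\ge c_0\|f\|_{-m}^2$ on $H$. Consider the data \eqref{abs} with $\eps^2=\hbar^{2s+n_m}$. Assume that, for a fixed $\omega\in(0,1/2)$,
\begin{equation}\label{approx}
\big||\bA f|^2-(\N f,f)\big|\le\omega\big((\N f,f)+\hbar^{2s+2m}\|f\|_s^2\big),\qquad f\in H.
\end{equation}

(a) There is a linear estimator whose risk over $\F$ is at most $(P(\iota)+C\sqrt\omega+o(1))\hbar^{2s}$. The term $o(1)$ is uniform in $\bA$. The constant $C$ depends only on $s$, $m$, $n$, $c_0$, and on upper and lower bounds for $P(\iota)$.

(b) $\liminf\hbar^{-2s}\Risk^\flat\ge P_\omega$, where $P_\omega$ is independent of $\bA$ and tends to $P(\iota)$ as $\omega\to0$.
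\end{proposition}

\begin{proof}
(a) The form $Q(f)=|\bA f|^2+\omega\hbar^{2s+2m}\|f\|_s^2$ satisfies $Q(f)\ge(1-\omega)(\N f,f)$. Denote the data by $\bg$, and define $\tilde f\in H$ by $Q(\tilde f,v)=(\bg,\bA v)$ for all $v\in H$. With $t$ the minimizer in \eqref{Pmin}, set
\[
\hat f=\psi(\hbar D)\tilde f,\qquad\psi(\xi)=(1-t|\xi|^s)_+ .
\]

The function $f'=f-\E\tilde f$ satisfies $Q(f',v)=\omega\hbar^{2s+2m}(f,v)_s$. Taking $v=f'$ gives $Q(f')\le\omega\hbar^{2s+2m}$ for $f\in\F$. Hence $\|\psi(\hbar D)f'\|\le C\hbar^{-m}\|f'\|_{-m}\le C\sqrt\omega\,\hbar^s$. By Plancherel's identity, $\|f-\psi(\hbar D)f\|\le t\hbar^s$. The bias is thus at most $(t+C\sqrt\omega)\hbar^s$.

For a real test function $\varphi$, the variance of $(\tilde f,\varphi)$ is at most $\eps^2\sup_{v\in H}(v,\varphi)^2/Q(v)$. Let $0\le\phi\le1$ be smooth, equal to $1$ near $\bar\Omega$, and supported where $\iota>0$. Let $\mathcal P$ be a classical \PDO\ with a compactly supported kernel and with principal symbol $\phi/\iota$. For $v\in H$,
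\[
(v,\varphi)=(v,\N\mathcal P\varphi)+O(\|v\|_{-m}\|\varphi\|_{m-1}).
\]
By the Cauchy--Schwarz inequality for $\N$, the variance of $(\tilde f,\varphi)$ is therefore at most
\[
\frac{\eps^2}{1-\omega}\Big((\mathcal P^*\N\mathcal P\varphi,\varphi)^{1/2}+C_\phi\|\varphi\|_{m-1}\Big)^2 .
\]
Sum this over $\varphi=\phi\,\psi(\hbar D)\varphi_j$, where $\{\varphi_j\}$ is a real orthonormal basis of $L^2(\R^n)$. Computing the traces from the left symbols, we find
\[
\sum(\mathcal P^*\N\mathcal P\varphi,\varphi)=\hbar^{-n_m}\Big((2\pi)^{-n}\int\frac{\phi^4\psi^2}{\iota}+o(1)\Big),\qquad\sum\|\varphi\|_{m-1}^2=o(\hbar^{-n_m}).
\]
Neither sum involves $\bA$. Shrinking $\supp\phi$ to $\bar\Omega$ and using \eqref{Pmin}, we get (a).

(b) Apply Lemma~\ref{lem_low} to $T=c(x,\hbar D)$, with real $c\in C_0^\infty(T^*\Omega\setminus0)$. By \eqref{approx}, the triple is $(c^2,|\xi|^{2s}c^2,\iota_\omega c^2)$, where $\iota_\omega=(1+\omega)\iota+\omega|\xi|^{2s}$. Maximizing over $c$ pointwise, as in Step 4 above, gives the right side of \eqref{Pmin} with $\iota_\omega$ in place of $\iota$ and with $t\ge0$. As $\omega\downarrow0$, the functions being minimized increase to the one in \eqref{Pmin}. They are lower semicontinuous with compact sublevel sets, so their minima converge to $P(\iota)$.
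\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_P}]
Take $\bA=\Sigma^{-1/2}SA$ and $\eps^2=\sigma^2h^{n'}$. The lower bound on $\N$ follows from G\aa rding's inequality, injectivity and compactness. It remains to check \eqref{approx} for each $\omega$, once $h$ and $h/\hbar$ are small.

Let $g=Af$ and $r=s+m$. Let $0\le p\le1$ be supported in $|\eta|\le\delta$ and equal to $1$ near the zero section over the support of the kernel. As in \eqref{SF}, $\|g-\Op(p)g\|_{H_h^r}\le C_\delta h^r\|g\|_r$. By \eqref{Sigma} and Lemma~\ref{lem_S}(a),
\begin{align*}
|\Sigma^{-1/2}S\Op(p)g|^2&=(\Op(p^2/\gamma)g,g)+o(1)\|g\|^2\\
&=\|\gamma_0^{-1/2}\Op(p)g\|^2+(O(\delta)+o(1))\|g\|^2 .
\end{align*}
So the left side of \eqref{approx} is at most $(C\delta+o(1))(\N f,f)+C_\delta h^{2s+2m}\|f\|_s^2$, which suffices.
\end{proof}

\section{The Radon transform in the plane}\label{sec_R}
\subsection{Parallel geometry}
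Let $\mathcal Rf(\varphi,p)$ be the integral of $f$ over the line $x_1\cos\varphi+x_2\sin\varphi=p$. We identify $(\varphi,p)$ with $(\varphi+\pi,-p)$, so that $Y$ is a M\"obius band of undirected lines. This makes the canonical relation the graph of an injective map. After a cutoff in $x$, Hypothesis~\ref{hyp_A} holds with $m=1/2$ for $s>1/2$. For $\Omega=B(0,R)$, with $(\hat\varphi,\hat p)$ the dual variables,
\[
\Gamma=\big\{|p|<R,\ |\hat\varphi|<|\hat p|\sqrt{R^2-p^2}\big\},\qquad|\xi|=|\hat p|,\qquad a^2=\mathrm{const}/|\hat p|,
\]
see \cite{S,ST}. Also, $\supp\mathcal Rf\subset\bar U=\{|p|\le R\}$. Take $Q$ directions, $h=\pi/Q$, and the grid $\varphi\in h\ZZ$, $p\in\varsigma h\ZZ$, with $\varsigma>0$ fixed. The charts are given by $(\varphi,p/\varsigma)$.

\begin{theorem}\label{thm_radon}
Let $s\ge1$ and $\varsigma\le R/2$. Then $\Omega$ is non-resonant and $t_*=(R/\pi)^s$. In particular,
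\[
\Risk(h,0)=(1+o(1))(R/Q)^{2s}.
\]
There is $\tau_c\in(0,\infty)$ such that the minimum defining $\Lambda(\tau)$ is attained at $t_*$ if and only if $\tau\le\tau_c$.
\end{theorem}

\begin{proof}
Put $t_1=(R/\pi)^s$ and $r=R|\hat p|/\pi$. Aliases differ by multiples of $2\pi$ in $\hat\varphi$ and of $2\pi/\varsigma$ in $\hat p$. If $p=0$ and $r>1$, the aliases with $\hat\varphi=\pm\pi$ and the same $\hat p$ both lie in $\Gamma$. The sequence $(1,-1)$ gives $t_*\ge t_1r^{-s}$. Hence $t_*\ge t_1$.

If all aliases in $z\cap\bar\Gamma$ have $r\ge1$, then $\bar t_0(z)\le t_1$ and $M(t,z)=0$ for $t\ge t_1$. Suppose that one of them, $\rho_1$, has $r<1$. For a given $\hat p$, at most $\lfloor r\rfloor+1$ aliases lie in $\bar\Gamma$. So no other one has the same $\hat p$ as $\rho_1$. The other values of $\hat p$ have $r_j\ge4|j|-1\ge3|j|$, $j\in\ZZ\setminus0$. If $a\cdot v=0$ and $|v|_s\le1$, then
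\[
v_{\rho_1}^2\le a(\rho_1)^{-2}\sum_{\rho\ne\rho_1}\frac{a(\rho)^2}{w_\rho}\le t_1^2\sum_{j\ne0}\frac{r_j+1}{r_j^{1+2s}}\le t_1^2\,\frac83\sum_{j\ge1}\frac1{9j^2}<\frac{t_1^2}2 .
\]
The remaining entries contribute at most $t_1^2/9$ to $|v|^2$. So $\bar t_0(z)<0.8\,t_1$ for these classes. This proves $\bar t_*=t_*=t_1$.

For the same classes, $M(\cdot,z)$ is convex and uniformly bounded on $[0.8\,t_*,\infty)$, by Lemma~\ref{lem_M}(b). It is then uniformly Lipschitz on $[t_*,\infty)$, so the right derivative $V'(t_*)$ is finite. It is negative, since $V$ is convex, $V(t_*)>0$ and $V(t)\to0$ as $t\to\infty$. The last claim follows with $\tau_c^2=2t_*/|V'(t_*)|$.
\end{proof}

\subsection{Comparison with fan-beam coordinates}
Let the noise be white, of a fixed level $\sigma$, and let $\Omega=B(0,R_0)$ with $R_0<R$. Measure along $N$ directed lines through $B(0,R)$, forming a grid which is asymptotically distributed according to the probability measure $\varrho(p)\dd\varphi\dd p$. A parallel grid has $\varrho=1/(4\pi R)$. A fan-beam grid with sources on $|x|=R$ has $\varrho=1/(2\pi^2\sqrt{R^2-p^2})$. Theorem~\ref{thm_P} gives $\Risk\sim P(\iota)(\sigma^2/N)^{2s/(2s+3)}$, where
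\[
\iota=\frac{4\pi\varrho(x\cdot\xi/|\xi|)}{|\xi|},\qquad\Theta(\iota)=\frac1{4\pi^2}\int_{-R_0}^{R_0}\frac{\sqrt{R_0^2-p^2}}{\varrho(p)}\dd p .
\]
As $R_0\to R$, $\Theta$ tends to $R^3/2$ in the first case and to $2R^3/3$ in the second. The risk depends on the geometry only through $\Theta/N$. So, in this limit, the fan-beam geometry needs $4/3$ times as many rays for the same optimal error. The corresponding factor for the Nyquist condition is $\pi$; see \cite[section~6]{ST}.

\section{A non-linear problem: travel time tomography}\label{sec_tt}
\subsection{The result}
Let $\mathcal D\subset\R^n$, $n\ge2$, be a closed ball containing $\bar\Omega$ in its interior. A metric on $\mathcal D$ is simple if the boundary is strictly convex and there are no trapped geodesics and no conjugate points. Fix a smooth simple metric $g_0$, and set $g_f=e^{2f}g_0$. We assume that $g_f$ is simple for every $f$ in $\F_L:=L\F$. For large $s$, this holds at least when $L$ is small.

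For $y\in\partial\mathcal D\times\partial\mathcal D$, let $G(f)(y)$ be the $g_f$-distance between the two points. We measure
\[
\bg_i=G(f)(y_i)+\zeta_i,\qquad i=1,\dots,N,
\]
with independent standard Gaussian $\zeta_i$. The pairs $y_i$ may depend on $N$. We assume that, for a smooth positive probability density $\nu$ and some $\alpha>0$,
\begin{equation}\label{design}
\Big|\frac1N\sum_iF(y_i)-\int F\dd\nu\Big|\le CN^{-\alpha}\|F\|_{\rm Lip}.
\end{equation}
Identify $y$ with the directed $g_f$-geodesic joining the two points. Let $\varrho_f(x,\theta)$ be the density of $\nu$ with respect to the Liouville measure on geodesics, evaluated at the geodesic through $x$ with unit velocity $\theta$. Set
\[
\iota_f(x,\xi)=2\pi\sqrt{\det g_f(x)}\int_{|\theta|_{g_f}=1}\varrho_f(x,\theta)\,\delta(\xi\cdot\theta)\dd\theta .
\]

\begin{theorem}\label{thm_tt}
There is $s_0=s_0(n,\alpha)$ such that, for $s\ge s_0$,
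\[
\lim_{N\to\infty}N^{\frac{2s}{2s+n+1}}\inf_{\hat f}\sup_{f\in\F_L}\E\|\hat f-f\|^2=\sup_{f\in\F_L}\big(L^2-\|f\|_s^2\big)^{\frac{n+1}{2s+n+1}}P(\iota_f),
\]
where $P$ is given by \eqref{P} with $m=1/2$.
\end{theorem}

In the supremum, $f$ plays the role of a background which bends the rays. What is left of the Sobolev norm is spent on oscillations at the resolution limit.

\subsection{Geometric facts}
The set $\F_L$ is convex, and it is compact in $C^k$ for $k<s-n/2$. On it, the $C^k$ and the $L^2$ topologies coincide. Below, $s$ is as large as needed. We use two known uniqueness theorems. First, simple $C^3$ metrics in one conformal class are determined by their boundary distances (\cite{MR}; see \cite[section~1]{TZ} for this formulation). So $G$ is injective on $\F_L$. Second, for a simple $C^k$ metric with $k\ge n+8$, the normal operator of the X-ray transform is injective on $H^{-1/2}$ functions compactly supported in the interior \cite[Theorems~1 and~3]{IKL}.

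Let $A_fv(y)$ be the integral of $v$ over the $g_f$-geodesic $y$. By the first variation formula, $G(f+v)-G(f)=\int_0^1A_{f+\vartheta v}v\dd\vartheta$. Geodesics with close endpoints miss $\bar\Omega$. The others depend in a $C^1$ way on the endpoints and on $f\in C^3$, by the implicit function theorem. Hence, uniformly for $f\in\F_L$ and $v\in H$,
\begin{equation}\label{quad}
\|A_fv\|_{\rm Lip}\le C\|v\|_{C^3},\qquad\|G(f+v)-G(f)-A_fv\|_{L^\infty}\le C\|v\|_{C^3}^2,
\end{equation}
where $f+v\in\F_L$ in the second bound. By Sobolev embedding and interpolation,
\begin{equation}\label{interp}
\|v\|_{C^3}^2\le C\|v\|_{n+4}^2\le C\|v\|_{-1/2}^{7/4}\quad\text{if }\|v\|_s\le2L .
\end{equation}

Let $\N_f=A_f^*A_f$, with the adjoint taken for the measures $\nu$ and $\mathrm{d}x$, and cut off on both sides to a neighborhood of $\bar\Omega$. For smooth $f$, it is a classical \PDO\ of order $-1$ with principal symbol $\iota_f$. In general its kernel is
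\[
|x-x'|^{1-n}\,W_f\Big(x,|x-x'|,\frac{x-x'}{|x-x'|}\Big),
\]
where $W_f$ is built from $\varrho_f$, the inverse of the exponential map, and its Jacobian; see \cite[section~4]{FSU} and \cite[section~3]{IKL}. The $H^{-1/2}\to H^{1/2}$ norm of such an operator is bounded by a $C^j$ norm of $W_f$, with $j$ depending on $n$. The map $f\mapsto W_f\in C^j$ is continuous on $\F_L$. So $\N_f$ is norm continuous on $\F_L$.

Approximating $f$ by smooth functions, we get G\aa rding's inequality for every $\N_f$. The form $(\N_fv,v)$ is comparable with that of the unweighted normal operator, so it vanishes on $H^{-1/2}$ functions supported in $\bar\Omega$ only at $v=0$. By compactness, first in $v$ and then in $f$,
\begin{equation}\label{coer}
(\N_fv,v)\ge c_0\|v\|_{-1/2}^2,\qquad f\in\F_L,\ v\in H.
\end{equation}

Let $|F|_N^2=N^{-1}\sum F(y_i)^2$, and put $\eps^2=N^{-1}=\hbar^{2s+n+1}$. By \eqref{design}, \eqref{quad} and interpolation, uniformly in $f\in\F_L$,
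\begin{equation}\label{disc}
\big||A_fv|_N^2-(\N_fv,v)\big|\le CN^{-\alpha}\|v\|_{n+4}^2\le o(1)\big(\|v\|_{-1/2}^2+\hbar^{2s+1}\|v\|_s^2\big),
\end{equation}
provided that $\alpha(2s+n+1)>2n+9$.

\subsection{Proof of Theorem~\ref{thm_tt}}
Set $\mu=(n+1)/(2s+n+1)$. By scaling, Proposition~\ref{pr_P} applies to a ball of radius $L_1$, with the risk multiplied by $L_1^{2\mu}$. Let $\F^\circ=\{f_1\in C_0^\infty(\Omega);\ \|f_1\|_s<L\}$. This set is dense in $\F_L$ in the $H^s$ norm, so the supremum in the theorem can be taken over $\F^\circ$.

\smallskip\noindent\textit{Step 1: The lower bound.}
Fix $f_1\in\F^\circ$ and $0<L_1<(L^2-\|f_1\|_s^2)^{1/2}$. For $v\in L_1\F^\flat$ we have $(f_1,v)_s\to0$ uniformly, so $f_1+v\in\F_L$ for large $N$. By \eqref{coer}, \eqref{disc} and Proposition~\ref{pr_P}(b), the minimax risk over such $v$ for the linear data $G(f_1)+A_{f_1}v+\zeta$ is at least $(L_1^{2\mu}P(\iota_{f_1})-o(1))\hbar^{2s}$.

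By \eqref{quad} and \eqref{interp}, the total variation distance between the laws of the linear and the true data is at most $CN^{1/2}\hbar^{7(s-1)/4}$. This is $o(\hbar^2)$ for large $s$. After projection to $f_1+L_1\F^\flat$, any estimator has squared error $O(\hbar^{2s-2})$. The two risks therefore differ by $o(\hbar^{2s})$. Taking the supremum over $L_1$ and $f_1$ gives the lower bound.

\smallskip\noindent\textit{Step 2: A first approximation.}
Fix a small $\omega>0$, and generate an independent copy $\zeta'$ of $\zeta$. The vectors $\bg'=\bg+\omega^{-1/2}\zeta'$ and $\bg''=\bg-\omega^{1/2}\zeta'$ are independent, and the noise in $\bg''$ has variance $1+\omega$. By Jensen's inequality, the randomization can be averaged out at the end without increasing the risk.

Since $\F_L$ is bounded in $C^n$, it has an $N^{-1/3}$-net in the uniform norm with at most $\exp(CN^{1/3})$ elements. Let $\tilde f$ minimize $|\bg'-G(\cdot)|_N$ over the net, and let $f^\sharp$ be the element closest to $f$. The map $G$ is Lipschitz for the uniform norms, so
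\[
|G(\tilde f)-G(f)|_N^2\le CN^{-2/3}+2\big(\bg'-G(f),\,G(\tilde f)-G(f^\sharp)\big)_N .
\]
By the Gaussian tail bound, summed over the net, the last term is at most $C_\omega N^{-1/3}|G(\tilde f)-G(f^\sharp)|_N$, outside an event of probability $\exp(-N^{1/3})$ which depends only on $\bg'$. We will project the final estimator to $\F_L$, so that event contributes $o(\hbar^{2s})$. From now on we work outside it. Then $|G(\tilde f)-G(f)|_N\le C_\omega N^{-1/3}$.

By \eqref{design}, $G(\tilde f)-G(f)\to0$ in $L^2(\nu)$. Since $G$ is continuous and injective on the compact set $\F_L$, the difference $v=f-\tilde f$ tends to zero in $L^2$, uniformly in $f$. By \eqref{quad}--\eqref{disc},
\[
\|v\|_{-1/2}\le C\big(|A_{\tilde f}v|_N+\hbar^{s+1/2}\big)\le C_\omega N^{-1/3}+C\|v\|_{-1/2}^{7/4}.
\]
The last term can be absorbed. Thus $\|v\|_{-1/2}=O(N^{-1/3})$, and
\begin{equation}\label{rem}
\|G(f)-G(\tilde f)-A_{\tilde f}(f-\tilde f)\|_{L^\infty}=O(N^{-7/12})=o(\eps).
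\end{equation}

\smallskip\noindent\textit{Step 3: The linear correction.}
For $f_1\in\F^\circ$, let $\mathcal U(f_1)$ be the set of $f\in\F_L$ with
\[
\|\N_f-\N_{f_1}\|_{H^{-1/2}\to H^{1/2}}<c_0\omega/2,\qquad(f,f_1)_s>\|f_1\|_s^2-\omega .
\]
These sets are open in the $L^2$ topology of $\F_L$, and they cover $\F_L$. Fix a finite subcover. By the Lebesgue number lemma, we can select from it, as a function of $\tilde f$, a set $\mathcal U(f_1)$ containing all points of $\F_L$ within a fixed $L^2$ distance of $\tilde f$. For large $N$ it contains $f$. Hence
\[
\|f-f_1\|_s^2\le L_1^2:=L^2-\|f_1\|_s^2+2\omega .
\]

Condition on $\bg'$. By \eqref{rem}, the known vector $\bg''-G(\tilde f)+A_{\tilde f}(\tilde f-f_1)$ is the sum of $A_{\tilde f}(f-f_1)$, independent Gaussian noise of variance $1+\omega$, and a deterministic vector of norm $o(\eps)$. Since $\tilde f\in\mathcal U(f_1)$, relations \eqref{coer} and \eqref{disc} give \eqref{approx} for the sampled operator $A_{\tilde f}$ and $\N=\N_{f_1}$. This remains true after rescaling $\hbar$ by a fixed factor.

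Apply the linear estimator $K$ of Proposition~\ref{pr_P}(a) for the ball of radius $L_1$, and add $f_1$. The bound on its variance gives $\|K\|=O(\hbar^s/\eps)$, so the deterministic vector changes the result by $o(\hbar^s)$. The conditional risk is at most
\[
(1+\omega)L_1^{2\mu}\big(P(\iota_{f_1})+C\sqrt\omega+o(1)\big)\hbar^{2s}.
\]
The term $o(1)$ is uniform, because only finitely many $f_1$ occur. The constant $C$ is independent of $\omega$, by \eqref{coer} and the continuity of $P(\iota_f)$ on $\F_L$. Letting $N\to\infty$ and then $\omega\to0$ proves the upper bound. \qed

\begin{remark}
In \cite{TZ} the noise is added to $\log G(f)$. Travel times along geodesics meeting $\bar\Omega$ are bounded below, so the proof applies to that model too. One replaces $A_f$ by $A_f/G(f)$ and $\varrho_f$ by $\varrho_f/G(f)^2$.
\end{remark}

\end{document}
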